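\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{restated}{Theorem 1.1 (restated)}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Maximum-Cost Strategic Facility Location:\\ A Short Proof of the Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A facility is to be placed in $\R^d$ so that the farthest of $n$ strategic agents is as close to it as possible. Hastings and Ivkov proved that no strategyproof-in-expectation mechanism has approximation ratio below $2-e^{-\Theta(\sqrt d)}-O(n^{-2/(d-1)})$. We give a short, self-contained proof of the stronger bound
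\[
\alpha(\M)\ge 2-e^{-d/160}-O\big(n^{-2/(d-1)}\big).
\]
The proof repeats a single nine-point configuration, which is analyzed by one application of the Cauchy--Schwarz inequality. The same method shows that the optimal ratio is $2-o_n(1)$ in every fixed dimension $d\ge200$.
\end{abstract}

\section{Introduction}

This paper concerns the following task.
\begin{quote}
Each of $n$ agents reports a point of $\R^d$ as her location. Choose a point, possibly at random, whose distance to the farthest agent is small. No agent should be able to lower her expected distance to the chosen point by lying.
\end{quote}
Choosing the first agent's report is truthful and costs at most twice the optimum. The question is how much better a randomized rule can do.

On the line, \citet{PT} showed that randomization lowers the best ratio from $2$ to $3/2$. On trees, \citet{AFPT} showed that it saves only $o(1)$. In $\R^d$, the Centroid Mechanism achieves $2-1/n$ \citep{TYZ}. Lower bounds for $d\ge2$ began with $\sqrt5/2$ in the plane \citep{BGS}, followed by $1+\sqrt{d/(2(d+1))}$ for large $n$ \citep{GKSS}. \citet{HI} then proved that every strategyproof-in-expectation mechanism $\M$ satisfies
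\begin{equation}\label{eq:HI}
\alpha(\M)\ge 2-e^{-\Theta(\sqrt d)}-O\big(n^{-2/(d-1)}\big).
\end{equation}
We give a simpler proof of \eqref{eq:HI}, which also replaces $\sqrt d$ by $d$.

\begin{theorem}\label{thm:main}
Let $d,n\ge2$. If $\M:(\R^d)^n\to\Delta(\R^d)$ is strategyproof in expectation, then
\[
\alpha(\M)\ge 2-e^{-d/160}-1728\,n^{-2/(d-1)}.
\]
\end{theorem}

The proof in \citet{HI} repeatedly splits a block of agents in $\Theta(\sqrt d)$ new directions while contracting it toward the origin. Its analysis needs a nonlinear averaging inequality, exact formulas for the distance from every earlier block to the last one, and a case analysis that ties the branching factor to the number of stages. Our proof uses the same nine points, up to similarity, at every stage. The averaging inequality becomes linear and follows from Cauchy--Schwarz. The distance formulas and the case analysis are replaced by one inner-product invariant.

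The method also bears on the first open question of \citet{HI}, which asks whether the ratio tends to $2$ when $d$ is fixed. The next result is proved in Appendix~\ref{app:fixed} and is not needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:fixed}
Let $d\ge200$. If $\M:(\R^d)^n\to\Delta(\R^d)$ is strategyproof in expectation, then $\alpha(\M)\ge 2-O(n^{-1/(7d)})$, with an absolute implied constant.
\end{theorem}

\subsection{Related Work}

For background on facility location without payments, see the survey of \citet{survey}.

\paragraph{Other Lower Bounds.}
Two works concurrent with \citet{HI} also approach $2$ as $d\to\infty$, by splitting blocks along simplices in new dimensions. \citet{BT} obtain $2-O(1/\sqrt d)$ for large $n$, even for the maximum expected cost. \citet{NPS} obtain $2-O(\log d/d+n^{-1/d})$. Both errors are polynomial in $d$, so neither bound implies \eqref{eq:HI}. Both papers also prove a lower bound of about $1.605$ in the plane.

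\paragraph{Techniques We Reuse.}
Adaptive splitting of a block goes back to \citet{AFPT}. From \citet{HI} we take orthogonal steps of geometrically growing length, and the idea of comparing the expected cost at a point with that point's norm. The last step, which spreads a block over a sphere, is due to \citet{GKSS}, and we use it in essentially the form given by \citet{HI}. We reprove everything that we use. The ingredients added here are the \emph{probe} described in Section~\ref{sec:overview} and Lemma~\ref{lem:rotation}, which is a relative of Ptolemy's inequality.

\section{Preliminaries}

A \emph{profile} is a tuple $x=(x_1,\dots,x_n)\in(\R^d)^n$, and a \emph{mechanism} $\M$ assigns to each profile a distribution $\M(x)$ on $\R^d$. Norms are Euclidean. For $q\in\R^d$, write
\[
\calO(q;x)=\E_{F\sim\M(x)}\|F-q\|.
\]

\paragraph{Social Cost and Approximation Ratio.}
Let $\cost(f,x)=\max_i\|f-x_i\|$. The approximation ratio is
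\[
\alpha(\M)=\sup_x\frac{\E_{F\sim\M(x)}\cost(F,x)}{\min_f\cost(f,x)}\ \ge\ 1,
\]
where $x$ ranges over profiles with at least two distinct locations. We construct only such profiles. We may assume that $\alpha(\M)<\infty$, so that $\calO$ is finite on them.

\paragraph{Strategyproofness.}
We call $\M$ \emph{strategyproof in expectation} if $\calO(x_i;x)\le\calO(x_i;x')$ whenever $x'$ differs from $x$ only in the report of agent $i$. Fix such a mechanism from now on. An isometric change of coordinates affects neither this property nor $\alpha(\M)$. Strategyproofness enters only through the following known fact \citep[Lemma~3.3]{GKSS}.

\begin{fact}\label{fact:block}
If $x'$ is obtained from $x$ by moving only agents located at $p$, then $\calO(p;x')\ge\calO(p;x)$.
\end{fact}

\begin{proof}
Move these agents one at a time. Each is at $p$ just before she moves, so her move cannot decrease the expected distance from the facility to $p$.
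\end{proof}

\section{Proof Overview}\label{sec:overview}

For $q\ne0$, define the ball centered at $q$ whose boundary passes through the origin, and the \emph{deficit} of $q$:
\[
B_q=\{y:\|y-q\|\le\|q\|\}=\{y:\|y\|^2\le2\ip yq\},
\qquad
\delta(q;x)=1-\frac{\calO(q;x)}{\|q\|}.
\]
We look for a point $q$ that holds many agents, has small deficit, and has every agent inside $B_q$. The facility is then expected to lie about as far from $q$ as the boundary of $B_q$, and spreading the agents at $q$ over that boundary forces a ratio near $2$.

Here is the intuition for finding $q$. Move the agents at a point $p$ by a distance $r$ in new orthogonal directions. This adds $r^2$ to their squared norm. If the facility has no component in the new directions, it also adds $r^2$ to their squared distance from the facility, so the deficit shrinks. The mechanism can resist by moving the facility into the new directions. We therefore send some agents to a \emph{probe} $w=\frac23p$. The ball $B_w$ touches the boundary of $B_p$ only at the origin, so a facility that leaves the origin while staying far from $p$ is far from $w$ as well. We will show that either the probe is already the point we want, or the deficit shrinks by a constant factor.

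The spreading step is as follows.

\begin{proposition}[Spreading a block]\label{prop:spread}
Let $m>0$ and $\varepsilon\ge0$ be real numbers. Suppose that $x$ has at least $\lfloor m\rfloor$ agents at a point $q\neq0$, that all agents lie in $B_q$, and that $\delta(q;x)\le\varepsilon$. Then
\[
\alpha(\M)\ge2-\varepsilon-144\,m^{-2/(d-1)}.
\]
\end{proposition}

\begin{proof}
Let $\eta=12\,m^{-1/(d-1)}$. We may assume $\eta\le1$, since otherwise the bound is below $1$. Let $S$ be a maximal set of unit vectors with pairwise distances at least $\eta$. The open balls of radius $\eta/2$ around them are disjoint and lie in the shell with radii $1\pm\eta/2$. Comparing volumes gives
\[
|S|\le\frac{(1+\eta/2)^d-(1-\eta/2)^d}{(\eta/2)^d}\le2d\,(3/\eta)^{d-1}\le(12/\eta)^{d-1}=m.
\]
Let $R=\|q\|$, and form $x'$ by moving one agent from $q$ to $q+Ru$ for each $u\in S$. All agents remain in $B_q$, so the optimal cost is at most $R$. For any $f\in\R^d$, maximality of $S$ gives a $u\in S$ with $\ip u{q-f}\ge(1-\eta^2/2)\|q-f\|$. Hence
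\[
\cost(f,x')\ge\ip u{q+Ru-f}\ge R+(1-\eta^2/2)\|q-f\|.
\]
Take expectations over $f\sim\M(x')$. By Fact~\ref{fact:block} we have $\calO(q;x')\ge(1-\varepsilon)R$, and so $\alpha(\M)\ge1+(1-\eta^2/2)(1-\varepsilon)\ge2-\varepsilon-\eta^2$.
\end{proof}

\section{Main Result}

\begin{restated}
For $d,n\ge2$, we have $\alpha(\M)\ge2-e^{-d/160}-1728\,n^{-2/(d-1)}$.
\end{restated}

Let $T=\lfloor(d-1)/4\rfloor$, and let $e_1,\dots,e_d$ denote the coordinate vectors.

\begin{algorithm}[Nine-point splitting]\label{alg:nine}\leavevmode
\begin{itemize}
\item Form $x$ by dividing the agents as evenly as possible between two points at distance $1$. By the triangle inequality, one of these points, $p$, has $\calO(p;x)\ge\frac12$. Choose coordinates in which $p=e_1$ and the other point is the origin.
\item \textbf{For} $t=1,\dots,T$:
\begin{itemize}
\item Let $r=\|p\|/3$ and $J=\{4t-2,\dots,4t+1\}$. Update $x$ by dividing the agents at $p$ as evenly as possible among the \emph{probe} $w=\frac23p$ and the eight \emph{children} $p\pm re_j$, $j\in J$.
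\item If $\delta(w;x)\le0$, \textbf{return} $(x,w)$. Otherwise, replace $p$ by a child of least deficit.
\end{itemize}
\item \textbf{Return} $(x,p)$.
\end{itemize}
\end{algorithm}

\begin{lemma}[A block of small deficit]\label{lem:block}
Let $(x,q)$ be the output of Algorithm~\ref{alg:nine}. Then at least $\lfloor n/(2\cdot9^T)\rfloor$ agents are at $q$, all agents lie in $B_q$, and $\delta(q;x)\le\frac12(39/40)^T$.
\end{lemma}

The theorem follows at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:spread} with $\varepsilon=\frac12(39/40)^T$ and $m=n/(2\cdot9^T)$. Since $T+1\ge d/4$, we have $\varepsilon\le(39/40)^{T+1}\le e^{-d/160}$. Since $T\le(d-1)/4$, we have $m^{-2/(d-1)}\le12\,n^{-2/(d-1)}$.
\end{proof}

The proof of Lemma~\ref{lem:block} rests on one inequality. Below, a \emph{plane} is a two-dimensional linear subspace of $\R^d$.

\begin{lemma}[Averaging deficits]\label{lem:rotation}
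Let $p\ne0$ and $k>0$, and let $Q$ be a finite list of nonzero points. Suppose that
\[
\sum_{q\in Q}q=kp
\qquad\text{and}\qquad
\sum_{q\in Q}\|Pq\|^2\le k\|p\|^2
\]
whenever $P$ is the orthogonal projection onto a plane containing $p$. Then for every profile $x$,
\[
\sum_{q\in Q}\|q\|^2\,\delta(q;x)\le k\|p\|^2\,\delta(p;x).
\]
\end{lemma}

\begin{proof}
Fix $f\in\R^d$, and let $P$ project onto a plane containing $p$ and $f$. Let $U$ rotate this plane by an angle $\theta$ and fix its orthogonal complement, with $\theta$ chosen so that $p-f$ is a nonnegative multiple of $Up$. Every $q$ satisfies $\ip{Uq}q=\|q\|^2-(1-\cos\theta)\|Pq\|^2$. The Cauchy--Schwarz inequality $\ip{Uq}{q-f}\le\|q\|\,\|q-f\|$ therefore reads
\[
\|q\|^2-\|q\|\,\|q-f\|\le(1-\cos\theta)\|Pq\|^2+\ip{Uq}f,
\]
and it is an equality for $q=p$. Summing over $Q$ and using both hypotheses gives
\[
\sum_{q\in Q}\big(\|q\|^2-\|q\|\,\|q-f\|\big)
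\le k\big((1-\cos\theta)\|p\|^2+\ip{Up}f\big)
=k\big(\|p\|^2-\|p\|\,\|p-f\|\big).
\]
Now take expectations over $f\sim\M(x)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
The count of agents is immediate. We show by induction that after $t$ completed stages,
\begin{equation}\label{eq:inv}
\ip yp\ge\tfrac34\|y\|^2\ \text{ for every agent location }y,
\qquad\text{and}\qquad
\delta(p;x)\le\tfrac12(39/40)^t.
\end{equation}
Both statements hold for $t=0$. Consider a stage that turns $x$ into $x'$. The four directions $e_j$, $j\in J$, are orthogonal to $p$ and to every location in $x$. Thus $\|p\|^2=9r^2$, $\|w\|^2=4r^2$, and each child has squared norm $10r^2$.

\smallskip
\noindent\emph{The agents.} Let $q$ be a child and $y$ a location in $x'$. Then $\ip yq\ge\frac34\|y\|^2$. Indeed, $\ip yq=\ip yp$ if $y$ is an old location, $\ip yq\ge8r^2$ if $y$ is a child, and $\ip yq=6r^2$ if $y=w$. So the first half of \eqref{eq:inv} holds for whichever child is chosen. Averaging over the children gives $\ip yp\ge\frac34\|y\|^2$, which says exactly that $y\in B_w$. Hence, if the algorithm returns $(x',w)$, the lemma holds.

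\smallskip
\noindent\emph{The deficit.} Let $Q$ consist of the nine new points, whose sum is $\frac{26}3p$. Let $P$ project onto a plane spanned by $p$ and a unit vector $u\perp p$. Then $\sum_{j\in J}\|Pe_j\|^2=\sum_{j\in J}\ip u{e_j}^2\le1$, so
\[
\sum_{q\in Q}\|Pq\|^2=8\|p\|^2+2r^2\sum_{j\in J}\|Pe_j\|^2+\tfrac49\|p\|^2\le\tfrac{26}3\|p\|^2.
\]
Apply Lemma~\ref{lem:rotation} with $k=\frac{26}3$, divide by $r^2$, and use Fact~\ref{fact:block}:
\[
10\sum_{\text{children }q}\delta(q;x')+4\,\delta(w;x')\le78\,\delta(p;x')\le78\,\delta(p;x).
\]
If the algorithm does not return the probe, then $\delta(w;x')>0$, so one of the eight children has deficit at most $\frac{78}{80}\delta(p;x)$. This completes the induction.

\smallskip
If all $T$ stages are completed, then \eqref{eq:inv} gives the bound on the deficit and places every agent in $B_p$.
\end{proof}

\section{Discussion}

\paragraph{Future Work.}
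Theorem~\ref{thm:fixed} leaves open whether the optimal ratio tends to $2$ when $2\le d<200$. We have not optimized this threshold, but the case $d=2$ seems to need another idea. There $P$ is the identity, so the hypothesis of Lemma~\ref{lem:rotation} forces $\sum_{q\in Q}\|q\|^2\le k\|p\|^2$, and the lemma gives no contraction. For fixed $d\ge200$, Theorem~\ref{thm:fixed} and the Centroid Mechanism show that the optimal ratio is $2-n^{-\Theta(1)}$. We do not know the right exponent.

\paragraph{AI Disclosure.}
The proofs and the text of this paper were produced by an AI model.

\appendix

\section{Fixed Dimension}\label{app:fixed}

Algorithm~\ref{alg:nine} spends new coordinates so that old agents stay inside the current ball. Nonnegativity can serve the same purpose: if $y$ has nonnegative coordinates and lies in $B_w$, then it still does after the coordinates of $w$ are increased. This lets us reuse the same $200$ coordinates at every stage.

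\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $v=\frac1{200}(e_1+\dots+e_{200})$, so that $\|v\|^2=\ip v{e_j}=\frac1{200}$ for $j\le200$. We maintain a nonnegative vector $\xi$ and a scale $r>0$ with $\|\xi\|\ge2r$. They determine the current point, the probe, and the children:
\[
p=\xi+10rv,\qquad w=\tfrac56\xi,\qquad q_j=\xi+re_j+11rv\quad(1\le j\le200).
\]
Start with $\xi=2e_1$ and $r=1$, so that $\|p\|^2=4.7$. As in Algorithm~\ref{alg:nine}, we can choose coordinates and a profile $x$ that is evenly divided between $0$ and $p$ and has $\delta(p;x)\le\frac12$.

In each of $T$ stages, divide the agents at $p$ as evenly as possible among $w,q_1,\dots,q_{200}$, and call the new profile $x'$. If $\delta(w;x')\le0$, return $(x',w)$. Otherwise choose $j$ to minimize $\|q_j\|^2\delta(q_j;x')$, and replace $(\xi,r)$ by $(\xi+re_j,\,1.1r)$, so that $q_j$ becomes the current point. The condition $\|\xi\|\ge2r$ is preserved, because $\|\xi+re_j\|^2\ge5r^2\ge4(1.1r)^2$. After the last stage, return the current profile and point.

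\smallskip
\noindent\emph{The agents.} All locations are nonnegative, and we claim that they always lie in $B_w$. Initially this holds because $2\ip pw\ge\frac{20}3\ge\|p\|^2$. A split preserves it, because $\|e_j+11v\|^2=\frac{343}{200}<\frac{16}9$ gives
\[
\|q_j-w\|\le\tfrac16\|\xi\|+\tfrac43r\le\tfrac56\|\xi\|=\|w\|.
\]
Updating $\xi$ preserves it as well, since no coordinate of $w$ decreases. As $p\ge w$ coordinatewise, all agents also lie in $B_p$.

\smallskip
\noindent\emph{The deficit.} Let $Q$ list $q_1,\dots,q_{200}$ and $48$ copies of $w$. The children have mean $\bar q=\xi+12rv$, so the sum of $Q$ is $200\bar q+40\xi=240p$. If $P$ projects onto a plane, then $\sum_j\|P(e_j-v)\|^2\le\sum_j\|Pe_j\|^2\le\operatorname{tr}P=2$. Since $q_j=\bar q+r(e_j-v)$, it follows that
\[
\sum_{q\in Q}\|Pq\|^2\le200\|\bar q\|^2+2r^2+48\|w\|^2
=240\|p\|^2-\tfrac{20}3\|\xi\|^2+26r^2\le240\|p\|^2.
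\]
Apply Lemma~\ref{lem:rotation} with $k=240$, together with Fact~\ref{fact:block}. Unless the probe is returned, the chosen child satisfies
\[
\|q_j\|^2\delta(q_j;x')\le1.2\,\|p\|^2\delta(p;x).
\]
After $T$ stages we therefore have $\|p\|^2\delta(p;x)\le2.35\cdot1.2^T$, while $\|p\|^2\ge4r^2=4\cdot1.21^T$. So the returned point has deficit at most $(120/121)^T$, whether or not it is a probe.

\smallskip
Finally, take $T=\lfloor\log_{201}\sqrt n\rfloor$. The returned point holds at least $\lfloor n/(2\cdot201^T)\rfloor\ge\lfloor\sqrt n/2\rfloor$ agents, and $(120/121)^T\le e^{-T/121}=O(n^{-1/1300})$. Proposition~\ref{prop:spread} gives
\[
\alpha(\M)\ge2-O\big(n^{-1/1300}\big)-O\big(n^{-1/(d-1)}\big)\ge2-O\big(n^{-1/(7d)}\big),
\]
since $7d\ge1400$.
\end{proof}

\end{document}
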